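# A short proof of Choi's theorem on non-semiample faces of the nef cone of $\overline M_{g,n}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi proved that in characteristic zero the nef cone of $\overline M_{g,n}$ has a face of codimension $\lfloor g/2\rfloor$ whose general element is not semiample, provided that $g=2$, $n\ge2$ or $g\ge3$, $n\ge1$. The difficult part is computing the dimension of the face. We do this by writing down one divisor in its relative interior. The proof uses no induction and no results on the F-conjecture. The same divisor shows that in positive characteristic the dual face of the cone of curves is always contractible.

## 1. Introduction

Divisor classes have rational coefficients throughout.

Keel [Ke99] showed that in characteristic zero the nef classes $\psi_i$ on $\overline M_{g,n}$ need not be semiample. Choi showed that semiampleness fails on a large part of the nef cone.

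**Theorem** (Choi [Ch25, Theorem 1.1]). *Assume that the base field has characteristic $0$, and that $g=2$, $n\geq2$ or $g\geq3$, $n\geq1$. Then the nef cone of $\overline M_{g,n}$ has a face $F$ of codimension $\lfloor g/2\rfloor$ whose general element is not semiample. More precisely, there is a hyperplane $E$ in the linear span of $F$ such that no element of $F\setminus E$ is semiample.*

**The known proof.** To my knowledge, the only previous proof is Choi's. It finds the dimension of $F$ by constructing many nef divisors and computing the dimension of their span. It uses:

- the theory of semigroup kappa divisors [Ch25, §7];
- further families of nef divisors, which depend on the bridge theorem of Gibney–Keel–Morrison [GKM02] and a criterion of Gibney [Gi09];
- an exact sequence of Picard groups attached to Knudsen's construction [Ch25, §8];
- a two-step induction on $n$, with separate base cases and parity cases [Ch25, §§9–10].

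Non-semiampleness is then deduced from Keel's lemmas on an infinitesimal neighbourhood of the diagonal of $C\times C$. Choi's machinery also gives extremality results for many F-curves, which we neither use nor reprove.

**What is new.** We replace the four ingredients above by a single divisor $L$, defined in (5). It is the sum of an ample class and a positive multiple of one boundary divisor. On that boundary divisor, it is the pullback of an ample class under a forgetful map. Both properties persist under small perturbations inside an explicit subspace of codimension $\lfloor g/2\rfloor$, and this gives the dimension of $F$. We also prove the required form of Keel's obstruction directly, by the residue theorem.

The only inputs about moduli spaces are the standard basis of the Picard group, the standard pullback formulas, and the ampleness of $\kappa$. They are stated in §2, and §3 contains the whole proof.

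In §4 we recover Choi's non-contractible face of the cone of curves. We also show that this face is contractible in positive characteristic for all $(g,n)$ in the Theorem. Choi proved this for $g=3$ [Ch25, Theorem 11.1].

**Credit.** The face $F$, the hyperplane $E$ and the test curve in §4 are Choi's. The divisor $L$ is a modification of a class $\kappa+\delta_{i,I}$, which he proves to be nef by restricting to the boundary ([Ch25, §7], [Ch26, Proposition 4.1]). The obstruction on $C\times C$ is due to Keel [Ke99, §3], and appears in the generality needed here in [Ch25, Theorem 3.1]. Our proof of it is a form of the classical argument that a line bundle with a connection has degree zero (compare [At57]).

## 2. Notation and standard facts

Nefness and semiampleness are unaffected by field extension, and the generators in (A) below are defined over the prime field. So we take the base field to be algebraically closed.

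As usual, $\delta_{i,I}=\delta_{g-i,I^c}$ is the class of the divisor of curves with a node cutting off a subcurve of genus $i$ with markings $I$. On spaces of pointed curves we abbreviate $\delta_i=\delta_{i,\emptyset}$. We write $\kappa=12\lambda-\delta+\sum\psi_j$, where $\delta$ is the total boundary class.

**(A) Basis** ([AC87], [AC98, Theorem 2.2]). For $g\ge3$, the classes $\lambda,\delta_{\rm irr},\psi_1,\dots,\psi_n$ and the distinct boundary classes $\delta_{i,I}$ form a basis of $\operatorname{Pic}(\overline M_{g,n})_{\mathbb Q}=N^1(\overline M_{g,n})_{\mathbb Q}$. For $g=2$ the same holds with $\lambda$ omitted.

**(B) Ampleness** ([Co93]). The class $\kappa$ is ample on every $\overline M_{g,n}$.

**(C) Pullbacks** ([AC98, §3]).

- Under the map forgetting a point $q$, the class $\kappa$ pulls back to $\kappa-\psi_q$.
- On $\overline M_{h,1}$ with $h\geq 2$, the classes $\lambda$, $\delta_{\rm irr}$ and $\delta_i+\delta_{h-i}$ for $0<i<h$ are pulled back from $\overline M_h$.
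- Consider a map gluing two curves at points $y$ and $z$. Each of $\kappa,\lambda,\delta_{\rm irr}$ pulls back to the sum of the corresponding classes on the factors, and $\psi_j$ pulls back to $\psi_j$. The class $\delta_{i,I}$ pulls back to the sum of the boundary classes of the factors whose node acquires type $(i,I)$, plus $-\psi_y-\psi_z$ if the glued node has that type.

Now fix $(g,n)$ as in the Theorem, and put
$$
(h,m)=\begin{cases}(g-1,\,1)&\text{if } g\ge3,\\ (2,\,2)&\text{if } g=2.\end{cases}
$$
Then $h\ge2$, $2h>g$, $n\ge m$ and $\lceil h/2\rceil=\lfloor g/2\rfloor$. Set
$$
X=\overline M_{g,n},\qquad Y=\overline M_{h,1},\qquad Z=\overline M_{g-h,\,n+1}.
$$
Let $\pi\colon Y\to\overline M_h$ forget the marked point $y$. Let $\xi\colon Y\times Z\to X$ glue $y$ to the last marked point $z$. The image of $\xi$ is the boundary divisor $\Delta$ corresponding to $\delta_h$.

Write $(P,Q)$ for the class $\mathrm{pr}_1^*P+\mathrm{pr}_2^*Q$ on $Y\times Z$. By (C),
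$$
\begin{gathered}
\xi^*\kappa=(\kappa,\kappa),\qquad \xi^*\lambda=(\lambda,\lambda),\qquad \xi^*\delta_{\rm irr}=(\delta_{\rm irr},\delta_{\rm irr}),\qquad \xi^*\psi_j=(0,\psi_j),\\
\xi^*\delta_h=(-\psi_y,-\psi_z),\qquad \xi^*\delta_i=(\delta_i,\ast)\quad(0<i<h).
\end{gathered}\tag{1}
$$
Every other boundary class pulls back to $(0,\ast)$. Here $\ast$ denotes a class on $Z$ whose value we do not need.

Indeed, a separating node of the genus $h$ piece has type $(i,\emptyset)$ with $0<i<h$. A separating node of the other piece never has type $(h,\emptyset)$: one side has genus at most $g-h<h$, and by stability the other side has a marking or has genus greater than $h$.

## 3. Proof of the Theorem

For a class $D$ on $X$ and $1\le i\le h$, let $c_i=c_i(D)$ be the coefficient of $\delta_i$ in the basis (A). Define
$$
V=\{D:\ c_h=0,\ \ c_i=c_{h-i}\ \text{ for }0<i<h\}.
$$
This subspace has codimension $1+\lfloor (h-1)/2\rfloor=\lfloor g/2\rfloor$. By (1) and the second item of (C), every $D\in V$ satisfies
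$$
\xi^*D=(\pi^*D',D'')\tag{2}
$$
for some classes $D'$ on $\overline M_h$ and $D''$ on $Z$.

### Step 1. A face $F$ contained in $V$

For $1\le i\le h$ we define a curve $\Gamma_i$ in $\Delta$ by fixing a point of $Z$ and moving $y$ on a fixed curve of genus $h$.

For $\Gamma_h$, the fixed curve is smooth. On this family $\psi_y$ has degree $2h-2$, while $\lambda$ and all boundary classes of $Y$ have degree $0$.

For $\Gamma_i$ with $i<h$, the fixed curve consists of smooth curves of genera $i$ and $h-i$ meeting at one point, and $y$ moves on the first. Here $\psi_y$ has degree $2i-1$. The persistent node contributes $-1$ to $\delta_{h-i}$, and the collision of $y$ with the node contributes $1$ to $\delta_i$. There are no other contributions to $\lambda$ or to the boundary classes of $Y$.

By (1), every class $D$ therefore satisfies
$$
D\cdot\Gamma_h=-(2h-2)c_h,\qquad D\cdot\Gamma_i=-(2i-1)c_h+c_i-c_{h-i}\quad(0<i<h).\tag{3}
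$$
Define the face
$$
F=\{D\in\operatorname{Nef}(X):\ D\cdot\Gamma_h=0\}.
$$
If $D\in F$, then (3) gives $c_h=0$ and $c_i\ge c_{h-i}$ for all $0<i<h$. Exchanging $i$ and $h-i$ gives equality. Hence $F\subset V$.

### Step 2. The face $F$ spans $V$

Let $p\colon X\to\overline M_{g,m}$ forget all but the first $m$ markings, and put $\Theta=p^*(\psi_1+\delta_h)$. We claim that
$$
\xi^*\Theta=(-\psi_y,\,0).\tag{4}
$$
If $n=m$, then (1) gives $\xi^*\Theta=(-\psi_y,\psi_1-\psi_z)$, and $Z$ is $\overline M_{1,2}$ or $\overline M_{0,3}$. In both cases $\psi_1=\psi_z$: on $\overline M_{1,2}$ both classes equal $\lambda+\delta_{0,\{1,z\}}$, and $\overline M_{0,3}$ is a point. The general case follows by pullback, because forgetting the markings $m+1,\dots,n$ commutes with the gluing.

Choose a rational number $0<\varepsilon<1$ so small that $H=\kappa+\varepsilon\Theta$ is ample, and put
$$
\boxed{\,L=H+(1-\varepsilon)\,\delta_h=\kappa+\varepsilon\,\Theta+(1-\varepsilon)\,\delta_h.\,}\tag{5}
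$$
By (1) and (4),
$$
\xi^*L=(\kappa-\psi_y,\ \kappa-(1-\varepsilon)\psi_z)=(\pi^*\kappa,\ A),\qquad A=\varepsilon\kappa+(1-\varepsilon)(\kappa-\psi_z).\tag{6}
$$
The class $\kappa-\psi_z$ is nef on $Z$: either it is the pullback of $\kappa$ under forgetting $z$, or $Z$ is a point. So $A$ is ample.

Now take any $D\in V$, with $D'$ and $D''$ as in (2). Ampleness is an open condition, so for all sufficiently small $|t|$ the classes
$$
H+tD\ \text{ on }X,\qquad \kappa+tD'\ \text{ on }\overline M_h,\qquad A+tD''\ \text{ on }Z
$$
are ample. For such $t$ we check that $L+tD$ is nef.

- On an irreducible curve not contained in $\Delta$, the class $L+tD=(H+tD)+(1-\varepsilon)\delta_h$ has positive degree.
- An irreducible curve contained in $\Delta$ is the image of a curve in $Y\times Z$, and $\xi^*(L+tD)=(\pi^*(\kappa+tD'),\,A+tD'')$ is nef.

The last formula also gives $(L+tD)\cdot\Gamma_h=0$, since $\Gamma_h$ comes from a fibre of $\pi$. Thus $L+tD\in F$ for all small $|t|$, including $t=0$. Hence $D$ lies in the span of $F$.

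Together with Step 1, this shows that $F$ spans $V$ and that $L$ lies in its relative interior. In particular, **$F$ has codimension $\lfloor g/2\rfloor$.**

### Step 3. The semiample classes in $F$ lie in a hyperplane

Fix a smooth curve $C$ of genus $h$ and a canonical divisor $K=\sum_P k_PP$ on $C$. Let $\Sigma\subset C\times C$ be the diagonal, and put $N_j=\mathrm{pr}_j^*K+\Sigma$ for $j=1,2$.

**Lemma** (Keel's obstruction). *In characteristic $0$, if $aN_1+bN_2$ is semiample, then $a=b$.*

*Proof.* After scaling, $a$ and $b$ are integers and $|aN_1+bN_2|$ is base point free. Choose a member $T$ not containing $\Sigma$. Since $\Sigma^2=2-2h$, we have $N_j\cdot\Sigma=0$, so $T$ is disjoint from $\Sigma$. The same holds for the image $T'$ of $T$ under exchange of the factors.

Put $r=a-b$. Since $T-T'\sim r(N_1-N_2)$, there is a rational function $f$ on $C\times C$ with
$$
\operatorname{div}f=r\,(\mathrm{pr}_1^*K-\mathrm{pr}_2^*K)+T'-T.
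$$
Let $d_1$ denote differentiation along the first factor. The function $f$ is a unit at the generic point of $\Sigma$, so $d_1f/f$ restricts to a rational $1$-form $\eta$ on $\Sigma\cong C$.

Let $s$ be a local parameter at $P\in C$, and put $s_j=s\circ\mathrm{pr}_j$. Near $(P,P)$, the function $f$ is a unit times $(s_1/s_2)^{rk_P}$. Hence $\eta-rk_P\,ds/s$ is regular at $P$. The residue theorem gives
$$
0=\sum_P rk_P=r(2h-2).
$$
Since $h\geq2$ and the characteristic is $0$, we get $r=0$. $\square$

Consider the standard map $C\times C\to\overline M_{h,2}$, which marks two points of $C$ and places them on a rational bubble when they coincide. It pulls back $\psi_j$ to $N_j$ and $\delta_{0,\{1,2\}}$ to $\Sigma$. It pulls back $\lambda$ and all other boundary classes to $0$.

At the second point, attach a fixed smooth curve of genus $g-h$ carrying the markings $2,\dots,n$. This gives a morphism $u\colon C\times C\to X$. (If $g=n=2$, attach nothing, and use the usual convention $\delta_{2,\{1\}}=-\psi_2$.) By (C),
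$$
u^*\psi_1=N_1,\qquad u^*\delta_{h,\{1\}}=-N_2,\qquad u^*\delta_h=\Sigma,
$$
and all other elements of the basis (A) pull back to $0$.

Let $a(D)$ and $b(D)$ be the coefficients of $\psi_1$ and $-\delta_{h,\{1\}}$ in $D$. For $D\in V$ we have $c_h=0$, so
$$
u^*D=a(D)N_1+b(D)N_2 .
$$
Pullbacks of semiample classes are semiample. By the Lemma, every semiample class in $F$ therefore lies in
$$
E=\{D\in V:\ a(D)=b(D)\}.
$$
Since $\psi_1\in V\setminus E$, the subspace $E$ is a hyperplane in $V=\operatorname{span}F$. This proves the Theorem. $\blacksquare$

## 4. Two consequences

Facts (A)–(C) hold in every characteristic; for (A), see [Mo01]. Steps 1 and 2 therefore hold in every characteristic as well. Put
$$
R=\overline{NE}(X)\cap V^\perp .
$$
The nef class $L$ lies in the relative interior of $F$, and $F$ spans $V$. Hence $R=\overline{NE}(X)\cap L^\perp$, which is a face of $\overline{NE}(X)$. By (3), the curves $\Gamma_i$ lie in $R$ and span $V^\perp$. So $\dim R=\lfloor g/2\rfloor$.

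**Corollary 1** (Choi [Ch25, Corollary 1.2]). *In characteristic $0$, for $g\ge3$ and $n\ge1$, no projective contraction of $\overline M_{g,n}$ has relative cone of curves $R$.*

*Proof.* Suppose that such a contraction exists, and let $D$ be the pullback of an ample class. Then $D$ is semiample and $D\cdot\Gamma_h=0$. So $D\in F$, and $D\in E$ by Step 3.

Define a family $B$ over $\overline M_{0,4}$ as follows. The first point is the marking $1$. At the second, attach a fixed smooth unmarked curve of genus $h=g-1$. Join the last two points by a fixed smooth rational curve carrying the markings $2,\dots,n$, or glue them to each other if $n=1$.

On $B$, the classes $\psi_1$, $\delta_h$ and $\delta_{h,\{1\}}$ have degrees $1$, $-1$ and $1$. All other basis classes have degree $0$. For $\delta_{\rm irr}$, this is because the persistent nonseparating nodes contribute $-2$ in total, while two of the three degenerate fibres contribute $1$ each. Thus
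$$
D\cdot B=a(D)-b(D)-c_h(D)=0.
$$
So $B$ is contracted, and its class lies in $R\subset V^\perp$. This is impossible, since $\psi_1\in V$ and $\psi_1\cdot B=1$. $\square$

**Corollary 2.** *In positive characteristic, for $g=2$, $n\ge2$ or $g\ge3$, $n\ge1$, the class $L$ is semiample. It defines a projective contraction of $\overline M_{g,n}$ with relative cone of curves $R$.*

*Proof.* We use two results of Keel about projective schemes in positive characteristic.

1. Suppose a nef line bundle is the sum of an ample divisor and an effective Cartier divisor $G$. Then it is semiample if its restriction to $G_{\rm red}$ is semiample [Ke99, Proposition 1.6].
2. A line bundle is semiample if its pullback under a finite universal homeomorphism is semiample [Ke99, Lemma 1.4].

As shown after (1), a curve in $\Delta$ has exactly one node of type $(h,\emptyset)$. The two sides of this node are distinguished by the markings. So the finite map $\xi\colon Y\times Z\to\Delta$ is bijective on closed points, and is therefore a universal homeomorphism.

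By (6), $\xi^*L$ is semiample, so $L|_\Delta$ is semiample by the second result. By (5), the first result applies to a multiple of $L$, so $L$ is semiample. The associated contraction has relative cone $\overline{NE}(X)\cap L^\perp=R$. $\square$
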